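\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Optimal Estimates for the Lowest Eigenvalues\\ of the Dirichlet Pauli Operator}
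\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal exponent in the lower bound of Ekholm, Kova\v r\'{\i}k and Portmann for the planar Dirichlet Pauli operator. It is the maximum of the solution of an obstacle problem, and it gives the exact decay rate of the eigenvalues in the strong field limit for every bounded open set and every bounded field, with no condition on the sign. For smooth data with a regular free boundary we also obtain the exact prefactor. The power of the field strength in it depends on the harmonic measure of the free boundary.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^2$ be open, bounded and non-empty. We consider a real magnetic field $B\in L^\infty(\Omega)$ and any $A\in L^\infty(\Omega;\R^2)$ with $\rot A=B$ in the sense of distributions. The quadratic form
\begin{equation*}
q_A[u]:=\int_\Omega|(-i\nabla+A)u|^2\,dx-\int_\Omega B\,|u|^2\,dx,\qquad u\in H^1_0(\Omega),
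\end{equation*}
defines one spin component of the Dirichlet Pauli operator. Its eigenvalues will be written $\Lambda_1(\Omega,A)\le\Lambda_2(\Omega,A)\le\dots$. The other component has the eigenvalues $\Lambda_k(\Omega,-A)$, by complex conjugation. If $B=B_0$ is constant, the numbers $B_0+\Lambda_k(\Omega,A)$ are the eigenvalues of the magnetic Dirichlet Laplacian.

Call $\Psi$ a \textit{super potential} if $\Delta\Psi=B$, and let $\D(\Omega,B)$ be the infimum of $\sup_\Omega\Psi-\inf_\Omega\Psi$ over the super potentials. Ekholm, Kova\v r\'{\i}k and Portmann \cite[Theorem~2.1]{ekp} proved, for vector potentials derived from a super potential, that
\begin{equation}\label{eq:ekp}
\Lambda_1(\Omega,\pm A)\ge e^{-2\D(\Omega,B)}\,\lambda_1(\Omega,0),
\end{equation}
where $\lambda_1(\Omega,0)$ is the lowest eigenvalue of the Dirichlet Laplacian.

The accuracy of \eqref{eq:ekp} has since been studied through the behavior of
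$$
\Lambda_k(t):=\Lambda_k(\Omega,tA),\qquad t\to\infty,
$$
on piecewise smooth domains; $1/t$ is the semiclassical parameter of the papers cited below. Let $\Psi_0$ be the super potential vanishing on $\partial\Omega$. For $B>0$, Helffer and Persson Sundqvist \cite{hs1,hs2} showed that $t^{-1}\log\Lambda_1(t)\to2\min\Psi_0$. If moreover $\Omega$ is simply connected and the minimum is unique and non-degenerate, Barbaroux, Le Treust, Raymond and Stockmeyer \cite{blrs} placed $\Lambda_k(t)$ between two multiples of $t^{k+1}e^{2t\min\Psi_0}$, and conjectured that their upper bound is asymptotically exact. Positive radial fields on an annulus were treated in \cite{lb}, and a related problem for the Dirac operator in \cite{bag}.

Fields that change sign were taken up by Helffer, Kova\v r\'{\i}k and Sundqvist \cite{hks}. They found the decay rate in special cases, such as $\Psi_0<0$, and improved the upper bounds. Their lower bound remained that of \cite{ekp}, and they left the determination of the rate as an open problem. They also suggested that the best upper bound should come from a subdomain on whose boundary inside $\Omega$ a super potential has vanishing Cauchy data. On closed Riemann surfaces, Hitrik, Sj\"ostrand and Vogel \cite{hsv} have counted the exponentially small singular values of a weighted $\db$ operator by means of a double obstacle problem.

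\subsection{Overview of the Main Results}
Let $g$ be the smallest non-negative function with $-\Delta g\ge B$ in $\Omega$, and put
$$
S(\Omega,B):=\sup_\Omega g .
$$
We always have $S(\Omega,B)\le\D(\Omega,B)$, and the ratio of the two can be arbitrarily small. In Section~\ref{sec:bounded} we prove, with no further assumption on $\Omega$, $A$ or $B$, that
\begin{equation}\label{eq:main}
\Lambda_1(\Omega,A)\ge e^{-2S(\Omega,B)}\,\lambda_1(\Omega,0),
\qquad
\lim_{t\to\infty}\frac{\log\Lambda_k(t)}{t}=-2S(\Omega,B)
\end{equation}
for every $k$. This solves the problem of \cite{hks}. The factor $e^{-2S}$ cannot be increased for any value of $S$. On convex or $C^2$ domains, the lower bound for $\Lambda_1(t)$ is accurate up to a factor $Ct^2$.

In Section~\ref{sec:smooth} we determine $\Lambda_k(t)$ up to a factor $1+o(1)$, for smooth data and under a regularity condition on the set $\{g>0\}$. The topology of this set and the nature of the maxima of $g$ are arbitrary. If the set is simply connected and $g$ has a unique, non-degenerate maximum point $x_0$, the formula is explicit and shows that
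$$
\Lambda_k(t)=t^{\,k+1-\theta/2+o(1)}\,e^{-2tS(\Omega,B)} .
$$
Here $\theta$ is the harmonic measure at $x_0$ of the part of $\partial\{g>0\}$ on which $\nabla g=0$. Every $\theta\in[0,1]$ occurs. The case $B>0$ gives the conjecture of \cite{blrs}.

\subsubsection*{Notation:}
We write $\B(x,r)$ for open discs, $\delta(x):=\dist(x,\partial\Omega)$ and $\nabla^\perp:=(-\partial_2,\partial_1)$. The point $x$ is identified with $z=x_1-ix_2$, so that $\db=\frac12(\partial_1-i\partial_2)$. Holomorphy and the orientation of contours refer to this coordinate. Positive constants $c,C$ may depend on $\Omega$, $A$ and $k$, but not on $t$. We write $f\asymp f'$ if $c\le f/f'\le C$, and $f\sim f'$ if $f/f'\to1$ as $t\to\infty$.

\section{Estimates for Bounded Fields}\label{sec:bounded}
Put $D_A:=2\db+iA_1+A_2$. Expanding the square and integrating by parts gives the familiar identity
\begin{equation}\label{eq:square}
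q_A[u]=\int_\Omega|D_Au|^2\,dx .
\end{equation}
The operator $D_A$ commutes with multiplication by holomorphic functions, and for real, locally Lipschitz $f$ and $\vartheta$ we have
\begin{equation}\label{eq:gauge}
D_{A+\nabla^\perp f+\nabla\vartheta}=e^{-f-i\vartheta}\,D_A\,e^{f+i\vartheta}.
\end{equation}
In place of the super potentials we work with the class
$$
\G(\Omega,B):=\{f\in C(\Omega):\ f\ge0,\ -\Delta f\ge B\ \text{in the sense of distributions}\}.
$$

\begin{lemma}\label{lem:obstacle}
The class $\G(\Omega,B)$ has a smallest element $g$. It is bounded and belongs to $W^{2,p}_{loc}(\Omega)$ for all $p<\infty$. With $\omega:=\{x\in\Omega: g(x)>0\}$,
\begin{equation}\label{eq:obstacle}
-\Delta g=B\,1_\omega,\qquad B\le0\ \text{ a.e. in }\Omega\setminus\omega .
\end{equation}
The number $S(\Omega,B)=\sup g$ satisfies $S(\Omega,B)\le\D(\Omega,B)$. If $\Omega_n$ is an increasing sequence of smooth open sets with union $\Omega$, then $S(\Omega_n,B)\to S(\Omega,B)$.
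\end{lemma}
\begin{proof}
Bounded super potentials exist, for instance the logarithmic potential of $B1_\Omega$. For each of them $\sup_\Omega\Psi-\Psi\in\G(\Omega,B)$.

The obstacle problem in $\Omega_n$ has a solution $g_n\in H^1_0(\Omega_n)$ which lies in $W^{2,p}(\Omega_n)$ for all $p<\infty$, see \cite[Chapter~IV]{ks}. That is, $g_n\ge0$ and $-\Delta g_n\ge B$, with equality where $g_n>0$. The maximum principle in $\{g_n>0\}$ shows that $g_n$ is the smallest element of $\G(\Omega_n,B)$. Hence the $g_n$ increase and lie below every element of $\G(\Omega,B)$.

Since $\Delta g_n=0$ a.e.\ on $\{g_n=0\}$, we have $|\Delta g_n|\le\norm B_\infty$. The $g_n$ are thus bounded in $W^{2,p}_{loc}$ and converge locally uniformly to the smallest element $g$ of $\G(\Omega,B)$. In the limit $-\Delta g=B$ in $\omega$, while $0=-\Delta g\ge B$ a.e.\ on $\{g=0\}$. All assertions follow.
\end{proof}

Replacing $B$ by $tB$, $t>0$, replaces $g$ by $tg$. Also, $S(\Omega,B)=0$ exactly when $B\le0$ a.e. We often abbreviate $S=S(\Omega,B)$.

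\subsection{The Lower Bound}
\begin{theorem}\label{thm:lower}
For every $u\in H^1_0(\Omega)$,
\begin{equation}\label{eq:lower-form}
q_A[u]\ge\int_\Omega\big|\nabla(e^{-g}|u|)\big|^2\,dx+\int_{\Omega\setminus\omega}|B|\,|u|^2\,dx .
\end{equation}
Consequently,
\begin{equation}\label{eq:lower}
\int_\Omega|(-i\nabla+A)u|^2\,dx\ge\pm\int_\Omega B|u|^2\,dx
+e^{-2S(\Omega,\pm B)}\lambda_1(\Omega,0)\int_\Omega|u|^2\,dx .
\end{equation}
\end{theorem}
\begin{proof}
By density we may take $u\in C_c^\infty(\Omega)$. Let $w=e^{-g}u$ and $\hat A=A+\nabla^\perp g$. By \eqref{eq:obstacle}, $\rot\hat A=-|B|1_{\Omega\setminus\omega}$. Since $g\ge0$, \eqref{eq:square} and \eqref{eq:gauge} give
\begin{align*}
q_A[u]\ge\int_\Omega e^{-2g}|D_Au|^2\,dx&=\int_\Omega|D_{\hat A}w|^2\,dx\\
&=\int_\Omega|(-i\nabla+\hat A)w|^2\,dx+\int_{\Omega\setminus\omega}|B|\,|u|^2\,dx .
\end{align*}
The diamagnetic inequality $|(-i\nabla+\hat A)w|\ge|\nabla|w||$ yields \eqref{eq:lower-form}. As $|w|\ge e^{-S}|u|$, we obtain \eqref{eq:lower} with the upper sign. For the lower sign, apply this to $-A$, $-B$ and $\bar u$.
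\end{proof}

\begin{rem}\label{rem:radial}
The substitution is that of \cite{ekp}, except that it removes only part of the field and leaves a remainder of favorable sign. Superharmonic weights are used in the same spirit in \cite{hsv}. To see the gain, take the example $B=\beta^2-|x|^2$ on the unit disc from \cite{hks}, with $0<\beta<1/2$. Then $g=\frac1{16}(2\beta^2-|x|^2)_+^2$, and averaging super potentials over circles gives $\D$:
$$
S(\Omega,B)=\tfrac14\beta^4,\qquad \D(\Omega,B)=\tfrac1{16}(1-2\beta^2)^2 .
$$
\end{rem}

No better function of $S$ can be put in \eqref{eq:lower}.

\begin{proposition}\label{prop:sharp}
For every $s\ge0$, the infimum of $\Lambda_1(\Omega,A)/\lambda_1(\Omega,0)$ over all bounded domains $\Omega$ and all $A\in C_c^\infty(\Omega;\R^2)$ with $S(\Omega,\rot A)=s$ equals $e^{-2s}$.
\end{proposition}
\begin{proof}
Suppose that $0\le g\in C_c^\infty(\Omega)$ and $A=-\nabla^\perp g$. By the maximum principle, $g$ is the function of Lemma~\ref{lem:obstacle} for $B=-\Delta g$. For real $v\in H_0^1(\Omega)$, \eqref{eq:gauge} gives
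\begin{equation}\label{eq:witten}
q_A[e^gv]=\int_\Omega e^{2g}|\nabla v|^2\,dx .
\end{equation}
Let $Q$ be the unit square with a concentric closed disc of radius $\eps$ removed. Let $\phi\ge0$ be the normalized ground state of the Laplacian on $Q$, with Dirichlet condition on the circle and Neumann condition on the sides, and let $\mu$ be its eigenvalue. Points have zero capacity, so $\mu\to0$ as $\eps\to0$. By Poincar\'e's inequality, $\phi\to1$ in $L^2$.

Let $\Omega$ be the square $(0,L)^2$, $L\in\mathbb N$, with such a disc removed from each unit cell. Neumann bracketing gives $\lambda_1(\Omega,0)\ge\mu$. Let $v$ be the periodic extension of $\phi$, multiplied by $\min\{1,\dist(x,\partial(0,L)^2)\}$. Fix $\tau\in(0,1)$ and let $g\in C_c^\infty(\Omega)$, with $\max g=s$, increase to $s1_{\{\phi>\tau\}}$. Then let $L\to\infty$. By \eqref{eq:witten}, the infimum in question is at most
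$$
\frac{\mu+e^{2s}\int_{Q\cap\{\phi>\tau\}}|\nabla\phi|^2}{\mu\, e^{2s}\int_{Q\cap\{\phi>\tau\}}\phi^2}
=\frac{e^{-2s}+\int_Q\phi\,(\phi-\tau)_+}{\int_{Q\cap\{\phi>\tau\}}\phi^2}.
$$
This tends to $e^{-2s}+1-\tau$ as $\eps\to0$. Let $\tau\to1$ and recall Theorem~\ref{thm:lower}.
\end{proof}

\subsection{The Upper Bound}
We now show that $S$ is the right exponent for each individual $\Omega$ and $A$. We say that $\Omega$ satisfies the \textit{uniform exterior disc condition} if, for some $r_e>0$, every point of $\partial\Omega$ lies on the boundary of a disc of radius $r_e$ disjoint from $\Omega$. Convex sets and $C^2$ sets have this property.

\begin{theorem}\label{thm:upper}
Let $k\ge1$. If $\Omega$ satisfies the uniform exterior disc condition, then
\begin{equation}\label{eq:two-sided}
\lambda_1(\Omega,0)\,e^{-2tS}\le\Lambda_k(t)\le C\,t^{k+1}e^{-2tS},\qquad t\ge1 .
\end{equation}
For an arbitrary bounded open set $\Omega$,
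\begin{equation}\label{eq:rate}
\lim_{t\to\infty}t^{-1}\log\Lambda_k(t)=-2S(\Omega,B).
\end{equation}
\end{theorem}

The set $\omega$ may be irregular and infinitely connected, which makes test functions hard to construct. We argue by duality instead. The construction in Step~1 is H\"ormander's way of producing a holomorphic function with a prescribed value \cite{ho}; compare the use of envelopes for Bergman kernels in \cite{be}.

\begin{proof}
The lower bounds come from Theorem~\ref{thm:lower}. The upper bound in \eqref{eq:rate} follows from \eqref{eq:two-sided} on the sets $\Omega_n$ of Lemma~\ref{lem:obstacle} and domain monotonicity. It remains to prove the upper bound in \eqref{eq:two-sided}. Fixed test functions give $\Lambda_k(t)\le Ct^2$, so we may assume that $S>0$ and that $t$ is large.

If $\B(x',r_e)$ is an exterior disc and $R=r_e+\diam\Omega$, the function
$$
\norm B_\infty\Big(\frac{R^2}2\log\frac{|x-x'|}{r_e}-\frac{|x-x'|^2-r_e^2}{4}\Big)
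$$
belongs to $\G(\Omega,B)$. Hence $g\le C\delta$, and $g$ attains the value $S$ at a point $x_0\in\omega$, with complex coordinate $z_0$.

\smallskip\noindent\textit{Step 1: a solution of the transposed equation.}
On any disc in $\Omega$, and for any super potential $\Psi$ on that disc, we can write $A=\nabla^\perp\Psi+\nabla\vartheta$. By \eqref{eq:gauge}, the solutions of $D_{-tA}F=0$ there are
\begin{equation}\label{eq:local}
F=e^{t(\Psi+i\vartheta)}f,\qquad f\ \text{holomorphic}.
\end{equation}
If the radius is at most $t^{-1/2}$ and $\Psi$ vanishes on the boundary of the disc, then $t|\Psi|\le\norm B_\infty/4$. In particular, there is a solution $F_0$ on $\B(x_0,t^{-1/2})$ with $|F_0|\asymp1$.

Let $\chi$ be a cut-off supported in this disc and equal to $1$ on the concentric disc of half the radius, with $|\nabla\chi|\le C\sqrt t$. The function $\varphi=2F_0\,\db\chi/(z-z_0)$ satisfies $\norm\varphi_2^2\le Ct$. By \eqref{eq:square}, the functional $D_{tA}u\mapsto-\int u\varphi$, $u\in C_c^\infty(\Omega)$, has norm at most $\Lambda_1(t)^{-1/2}\norm\varphi_2$. The transpose of $D_{tA}$ is $-D_{-tA}$. Hence there is $w\in L^2(\Omega)$ with
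$$
D_{-tA}w=\varphi,\qquad\norm w_2^2\le Ct/\Lambda_1(t).
$$
By \eqref{eq:local}, $w$ is continuous near $x_0$. Therefore $F:=\chi F_0-(z-z_0)w$ satisfies
\begin{equation}\label{eq:F}
D_{-tA}F=0\ \text{ in }\Omega,\qquad|F(x_0)|\ge c,\qquad
\norm F_2^2\le\frac Ct+\frac{Ct}{\Lambda_1(t)}\le\frac{C't}{\Lambda_1(t)} .
\end{equation}

\smallskip\noindent\textit{Step 2: such a solution is large.}
Let $U=\{x\in\omega:\delta(x)>1/t\}$, and let $\varpi_U$ be its harmonic measure at $x_0$. In $\omega$ we may take $\Psi=-g$ in \eqref{eq:local}, so $|F|^2e^{2tg}$ is subharmonic there. It is continuous on $\overline U$, and $tg\le C$ on $\partial U$. Thus
\begin{equation}\label{eq:subh}
e^{2tS}\le C\int_{\partial U}|F|^2\,d\varpi_U .
\end{equation}
Put $r(x)=\min\{t^{-1/2},\delta(x)/4\}$. By \eqref{eq:local} and the mean value inequality,
$$
|F(x)|^2\le Cr(x)^{-2}\int_{\B(x,r(x))}|F(y)|^2\,dy .
$$
If $x\in\partial U$ and $|x-y|<r(x)$, then $\delta(y)\asymp\delta(x)\ge1/t$ and $|x-y|<\delta(y)/3$. Fubini's theorem turns \eqref{eq:subh} into
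\begin{equation}\label{eq:fubini}
e^{2tS}\le C\int_{\Omega\cap\{\delta\ge c/t\}}|F(y)|^2\Big(t+\frac{\varpi_U\big(\B(y,\delta(y)/3)\big)}{\delta(y)^2}\Big)dy .
\end{equation}
We claim that $\varpi_U(\B(y,\delta(y)/3))\le C\delta(y)$. We may assume $\delta(y)\le\delta(x_0)/2$. Let $G(\cdot,y)$ be the Green function of $\Omega$ with singularity $-\log|\cdot-y|$. It is superharmonic, and at least $\log3>1$ on $\B(y,\delta(y)/3)$. The measure in question is therefore at most $G(x_0,y)$. Comparison with the Green function of the complement of the exterior disc at a boundary point nearest to $y$ gives $G(x_0,y)\le C\delta(y)$, as claimed.

Now \eqref{eq:fubini} and \eqref{eq:F} yield $e^{2tS}\le Ct\norm F_2^2\le Ct^2/\Lambda_1(t)$. This is the case $k=1$.

\smallskip\noindent\textit{Step 3: higher eigenvalues.}
Let $u$ be a normalized ground state. The diamagnetic inequality gives $\norm{\nabla|u|}_2^2\le\Lambda_1(t)+t\norm B_\infty\le Ct$. From $\norm f_4^2\le C\norm f_2\norm{\nabla f}_2$ we get $\int_E|u|^2\le C(t|E|)^{1/2}$ for every measurable $E$.

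Let $p\ne0$ be a polynomial in $z$ of degree less than $k$, and let $E$ be the union of the discs of radius $\eps t^{-1/2}$ around its zeros. For a small fixed $\eps$ we have $\int_E|u|^2\le1/2$. Estimating each linear factor gives $\sup_\Omega|p|^2\le Ct^{k-1}\inf_{\Omega\setminus E}|p|^2$. Hence
$$
q_{tA}[pu]=\int_\Omega|p|^2|D_{tA}u|^2\,dx\le Ct^{k-1}\Lambda_1(t)\,\norm{pu}_2^2 ,
$$
and $\Lambda_k(t)\le Ct^{k-1}\Lambda_1(t)$ by the min-max principle.
\end{proof}

\begin{rem}
For the lowest eigenvalue of the full Pauli operator, the limit \eqref{eq:rate} is $-2\max\{S(\Omega,B),S(\Omega,-B)\}$. Both powers of $t$ in \eqref{eq:two-sided} are attained. The upper one occurs for a constant field on a disc. For the lower one with $k=1$, let $0\le g\in C_c^\infty(\Omega)$ equal its maximum on a disc, and use \eqref{eq:witten} with $v=1$ on $\supp g$.
\end{rem}

\section{Asymptotics for Smooth Fields}\label{sec:smooth}
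In this section $\partial\Omega$ is of class $C^\infty$ and $B\in C^\infty(\overline\Omega)$. Then $g\in C^{1,1}(\overline\Omega)$ by Jensen's theorem \cite{je}. We assume:
\begin{itemize}
\item[(R)] $\omega$ is a non-empty open set of class $C^1$, and $B<0$ at every point of $\partial\omega$ where $\nabla g=0$.
\end{itemize}
By Hopf's lemma, (R) holds with $\omega=\Omega$ when $B>0$. In general it excludes singular points of the free boundary. Where the free boundary meets $\partial\Omega$ we ask only for $C^1$ regularity, which is what is proved for a constant right-hand side in \cite{su}. We make no claim about the prefactor when (R) fails, beyond \eqref{eq:two-sided}.

Let $a:=|\nabla g|$ on $\partial\omega$, and split $\partial\omega$ into
$$
\Gamma_h:=\{a>0\}\subset\partial\Omega,\qquad
\Gamma_s:=\partial\omega\cap\Omega,\qquad
\Gamma_0:=\{a=0\}\cap\partial\Omega .
$$
At the points of $\Gamma_s$ we have $B<0$, and the set $\{g=0\}$ has positive density. By the theorems of Caffarelli \cite{ca} and Kinderlehrer--Nirenberg \cite{kn}, it follows that $\Gamma_s$ is $C^\infty$ and that $g|_\omega$ is $C^\infty$ up to $\Gamma_s$. On $\partial\omega$ we define
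\begin{equation}\label{eq:rho}
\rho_t:=2ta+\sqrt{t|B|/\pi},\qquad\kappa:=1+1_{\Gamma_0}.
\end{equation}
By (R), $\rho_t\asymp ta+\sqrt t$ for $t\ge1$.

Holes of $\omega$ produce an Aharonov--Bohm effect, which we encode in a weight. The field $A+\nabla^\perp g$ is curl free in $\omega$. We call $M>0$ a \textit{compatible weight} if $\log M$ is bounded and harmonic in $\omega$ and all circulations of
$$
t(A+\nabla^\perp g)+\tfrac12\nabla^\perp\log M
$$
in $\omega$ belong to $2\pi\Z$. Fix a point $z_j$ in each bounded component of $\C\setminus\overline\omega$. For any bounded harmonic function $\ell$, the weight $e^{-\ell}\prod_j|z-z_j|^{2\alpha_j}$ is compatible for suitable $\alpha_j\in[0,1)$. If $\omega$ has no holes, one may take $M=1$.

Let $E^2(\omega)$ be the Hardy space recalled in the Appendix, and let $\nu_1(t)\le\nu_2(t)\le\dots$ be the min-max values of
\begin{equation}\label{eq:effective}
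\frac{\int_{\partial\omega}\kappa\,\rho_t\,|p|^2M\,ds}{\int_\omega e^{2tg}\,|p|^2M\,dx},\qquad p\in E^2(\omega).
\end{equation}
They do not depend on the compatible weight $M$, because the ratio of two such weights is $|f|^2$ with $f$ and $1/f$ bounded and holomorphic.

\begin{theorem}\label{thm:asymp}
Under assumption {\rm(R)}, $\Lambda_k(t)\sim\nu_k(t)$ for every $k\ge1$.
\end{theorem}

The Hardy space with weight $2ta$ was brought into this problem in \cite{blrs}. The weight of order $\sqrt{t|B|}$ and the error function profile used below have counterparts in the work of Hedenmalm and Wennman \cite{hw} on Bergman kernels near a closed analytic free boundary. Here both kinds of boundary may be present. Their weights have different orders in $t$, and we balance them by the choice of $M$.

\subsection{The Boundary Layer}
Let $n$ be the inner unit normal of $\omega$, and $d:=\dist(\cdot,\partial\omega)$. Fix a smooth function $b>0$ on $\R^2$ with $b=-B$ on $\Gamma_s\cup\Gamma_0$, and a smooth vector field $X$ with $\gamma:=X\cdot n>0$ on $\partial\omega$. For small $y_0$, the formula
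$$
x=\xi+yX(\xi),\qquad\xi\in\partial\omega,\quad|y|\le y_0,
$$
defines $C^1$ coordinates near $\partial\omega$, with $y>0$ in $\omega$. As $y\downarrow0$, the Jacobian and $d/y$ tend to $\gamma(\xi)$, and $\nabla d$, where it exists, tends to $n(\xi)$.

\begin{lemma}\label{lem:g}
If $y_0$ is small enough, then for $0<y\le y_0$
$$
g(x)\ge c\,(a(\xi)y+y^2),\qquad|\nabla g(x)|\le C(a(\xi)+y).
$$
If $a(\xi)=0$, then $g=\frac12b(\xi)d^2+o(y^2)$ and $\nabla g=b(\xi)\,d\,n(\xi)+o(y)$ as $y\downarrow0$.
\end{lemma}
\begin{proof}
Extend $g$ to a $C^{1,1}$ function on $\R^2$. The gradient bound is then clear.

Consider sequences $\xi_j\to\xi$ in $\partial\omega$ and $y_j\downarrow0$ with $a(\xi_j)=O(y_j)$, so that $a(\xi)=0$. A subsequence of $y_j^{-2}g(\xi_j+y_j\,\cdot)$ converges in $C^1_{loc}$ to a function $g_\infty$ of at most quadratic growth. Let $x_n,x_\tau$ be the normal and tangential coordinates at $\xi$. In $\{x_n>0\}$ we have $g_\infty\ge0$ and $\Delta g_\infty=b(\xi)$, and $g_\infty=0$ on $\{x_n=0\}$. By reflection and Liouville's theorem,
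$$
g_\infty=\tfrac12b(\xi)x_n^2+c_1x_n+c_2x_nx_\tau\qquad(x_n>0),
$$
and positivity forces $c_2=0$ and $c_1\ge0$. If $\xi_j=\xi$ for all $j$, then $c_1=0$, which proves the last assertion.

If the lower bound failed for every $y_0$, there would be sequences with $y_j\downarrow0$ and $g(\xi_j+y_jX(\xi_j))=o(a(\xi_j)y_j+y_j^2)$. Taylor's formula $g=a\gamma y+O(y^2)$ would give $a(\xi_j)=O(y_j)$, and then $g_\infty(X(\xi))=0$. This is impossible.
\end{proof}

Let $\ell_t$ be the harmonic function in $\omega$ with boundary values $\log\rho_t$. Then $c\sqrt t\le e^{\ell_t}\le Ct$. We also put
$$
\Theta(s):=e^{s^2}\erfc(s)=\frac2{\sqrt\pi}\,e^{s^2}\!\int_s^\infty e^{-r^2}dr,
\qquad\sigma_t:=e^{-2tg}\,\Theta(\sqrt{tb}\,d).
$$
Both $\Theta$ and $\Theta'=2s\Theta-2/\sqrt\pi$ are bounded on $[0,\infty)$, and $\sigma_t=1$ on $\partial\omega$.

\begin{lemma}\label{lem:layer}
For $f\in C(\overline\omega)$ we have, as $t\to\infty$,
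\begin{align}
\int_\omega f\,e^{\ell_t-2tg}\,dx&\to\int_{\Gamma_h}f\,ds+\frac12\int_{\Gamma_s\cup\Gamma_0}f\,ds,\label{eq:layer1}\\
\int_\omega f\,e^{2tg-\ell_t}|\nabla\sigma_t|^2\,dx&\to\int_{\Gamma_h}f\,ds+2\int_{\Gamma_s\cup\Gamma_0}f\,ds.\label{eq:layer2}
\end{align}
\end{lemma}
\begin{proof}
Since $a$ is Lipschitz, $\rho_t(\xi')\le C\rho_t(\xi)(1+\sqrt t\,|\xi'-\xi|)$ on $\partial\omega$. Therefore
$$
\eps_t(\xi):=\sup_{\xi'\in\partial\omega}\frac{|\log\rho_t(\xi')-\log\rho_t(\xi)|}{1+(\sqrt t\,|\xi'-\xi|)^{1/4}}
$$
is bounded uniformly in $t$ and $\xi$, and the quotient is uniformly small when $\sqrt t\,|\xi'-\xi|$ is large. For bounded $\sqrt t\,|\xi'-\xi|$ the numerator tends to zero if $a(\xi)>0$. It also does so if $a(\xi)=0$ and $a$ is differentiable at $\xi$, because then $a(\xi')=o(|\xi'-\xi|)$. Hence $\eps_t(\xi)\to0$ for a.e.\ $\xi$.

Let $\xi^*=\xi-y_0X(\xi)$. The segment $[\xi,\xi^*]$ does not meet $\omega$. So the function $\re\,((z-\xi)/(z-\xi^*))^{1/4}$ is harmonic in $\omega$, and it is comparable to $|z-\xi|^{1/4}$ on $\overline\omega$, uniformly in $\xi$. Using it as a barrier, we find
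\begin{equation}\label{eq:ell}
|\ell_t(\xi+yX(\xi))-\log\rho_t(\xi)|\le C\eps_t(\xi)(1+\sqrt t\,y).
\end{equation}
Next, with $s=\sqrt{tb}\,d$, let
$$
J_t:=\frac{e^{2tg}|\nabla\sigma_t|}{\rho_t(\xi)}=\frac{|\Theta'(s)\nabla s-2t\,\Theta(s)\nabla g|}{\rho_t(\xi)}\le C(1+\sqrt t\,y).
$$
The integrand in \eqref{eq:layer2} is that of \eqref{eq:layer1} multiplied by $J_t^2\rho_t(\xi)^2e^{-2\ell_t}$. Outside the collar $0<y\le y_0$ both are exponentially small. Inside it, Lemma~\ref{lem:g} and \eqref{eq:ell} bound both by
$$
C\rho_t(\xi)\,e^{-ct(a(\xi)y+y^2)} ,
$$
whose integral over $y>0$ is bounded uniformly in $t$ and $\xi$. By dominated convergence, it suffices to find the limits of the $y$-integrals for a fixed $\xi$ with $\eps_t(\xi)\to0$. The same bound justifies the following rescalings.

If $a(\xi)>0$, we rescale $y$ by $t^{-1}$. On this scale $J_t\to1$, and both limits equal
$$
f(\xi)\int_0^\infty2a\,e^{-2a\gamma y}\gamma\,dy=f(\xi).
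$$
If $a(\xi)=0$, we rescale $y$ by $t^{-1/2}$. By Lemma~\ref{lem:g}, the first limit is
$$
f(\xi)\int_0^\infty\sqrt{b/\pi}\,e^{-b\gamma^2y^2}\gamma\,dy=\tfrac12f(\xi).
$$
On this scale $J_t\to\sqrt\pi\,|\Theta'-2s\Theta|=2$, so the second limit is $2f(\xi)$.
\end{proof}

We now fix the compatible weight
$$
M=e^{-\ell_t}m_t,\qquad m_t=\prod_j|z-z_j|^{2\alpha_j(t)},\qquad\alpha_j(t)\in[0,1).
$$
Then $m_t\asymp1$ on $\overline\omega$. By compatibility and \eqref{eq:gauge}, there is a single-valued, locally Lipschitz function $e_t$ in $\omega$ with
\begin{equation}\label{eq:et}
D_{tA}e_t=0,\qquad|e_t|^2=e^{2tg-\ell_t}m_t .
\end{equation}
We need to continue $e_t$ across the free boundary. Let $\Gamma'\subset\Gamma_s$ be compact, and let $\Gamma''$ be a compact neighborhood of $\Gamma'$ in $\Gamma_s$. For small $d_0$ put
$$
N:=\{\xi-d\,n(\xi):\ \xi\in\Gamma'',\ 0\le d\le d_0\}\subset\Omega\setminus\omega .
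$$
On $N$, the letter $\xi$ denotes the nearest point of $\partial\omega$, and $b$ is evaluated at $\xi$. Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, $\eta=1$ on $\Gamma'$ and $\supp\eta\subset\omega\cup N$. Constants in estimates on $N$ may depend on these choices.

\begin{lemma}\label{lem:ext}
The function $e_t$ has a locally Lipschitz extension to $\omega\cup N$ such that, on $N$,
\begin{equation}\label{eq:ext}
|e_t|^2=\frac{m_t(\xi)}{\rho_t(\xi)}\,e^{tbd^2+O(td^3+d\log t)},\qquad|D_{tA}e_t|\le Ctd^2|e_t| .
\end{equation}
\end{lemma}
\begin{proof}
Fix a super potential $\Psi$ in $\Omega$. Near a point of $\Gamma''$ write $A=\nabla^\perp\Psi+\nabla\vartheta$. On the side of $\omega$ we have $e_t=\exp(\Phi-t\Psi-it\vartheta)$, where $\Phi$ is holomorphic and
$$
\re\Phi=t(\Psi+g)+\tfrac12(\log m_t-\ell_t).
$$
On $\Gamma_s$ we have $\ell_t=\frac12\log(tb/\pi)$. By Schauder estimates, $\ell_t$ is smooth up to $\Gamma_s$, with derivatives $O(\log t)$ near $\Gamma''$. On $N$ we define $e_t$ by the same formula, with
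$$
\Phi(z):=\Phi(\xi)+\Phi'(\xi)(z-\xi)+\tfrac12\Phi''(\xi)(z-\xi)^2 .
$$
The resulting $e_t$ does not depend on the local choice of $\vartheta$ or of the branch of $\Phi$. We have $\db\Phi=\frac12\Phi'''(\xi)(z-\xi)^2\,\db\xi=O(td^2)$, which is the second assertion. The first follows from Taylor's formula, since $g$ and $\nabla g$ vanish on $\Gamma_s$ and the Hessian of $g|_\omega$ there is $b\,n\otimes n$.
\end{proof}

We take $d_0$ so small that the error term in the exponent of \eqref{eq:ext} is at most $\frac12tbd^2+C$ in absolute value. Integrals over $N$ can then be evaluated by rescaling $d$ by $t^{-1/2}$ and using dominated convergence.

\subsection{Reduction to the Hardy Space}
\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
It is enough to argue along sequences $t\to\infty$ for which the $\alpha_j(t)$ converge, so that $m_t\to m$ uniformly on $\overline\omega$. Let $\Hs_t$ be $H_0^1(\Omega)$ with the norm $q_{tA}^{1/2}$. Let $\Hs$ be $E^2(\omega)$ with the norm $\norm p_\Hs^2=\int_{\partial\omega}\kappa m|p|^2ds$.

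\smallskip\noindent\textit{Step 1: the holomorphic part of a test function.}
Let $u\in C_c^\infty(\Omega)$ with $q_{tA}[u]\le1$, and put $v=u/e_t$. Since $\nabla g=0$ on $\Omega\setminus\omega$, assumption (R) gives $B\le-c$ at the points of $\Omega\setminus\omega$ close to $\partial\omega$. Extend $u$ by zero. For small $y_0$, inequality \eqref{eq:lower-form} then implies
\begin{equation}\label{eq:apriori}
\int_{\{-y_0<y<0\}}\big(|\nabla|u||^2+t|u|^2\big)\,dx\le C .
\end{equation}
We always take $N$ within the closure of this collar. The trace inequality on the lines $\xi=\mathrm{const}$ yields $\sqrt t\int_{\partial\omega}|u|^2ds\le C$. Now $|e_t|^2\asymp t^{-1/2}$ on $\Gamma_s$, and $u=0$ on the rest of $\partial\omega$. Together with \eqref{eq:et} this gives
\begin{equation}\label{eq:v}
\int_{\partial\omega}|v|^2\,ds\le C,\qquad4\int_\omega|e_t|^2|\db v|^2\,dx\le1 .
\end{equation}
Let $\omega_t=\{g>t^{-1/2}\}$, and define a complex measure and its Cauchy transform by
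$$
\tau_t[u]:=v\,d\zeta|_{\partial\omega}-2i\,\db v\,1_{\omega\setminus\omega_t}\,dx,
\qquad T_tu(z):=\frac1{2\pi i}\int\frac{d\tau_t[u](\zeta)}{\zeta-z}.
$$
By \eqref{eq:v}, \eqref{eq:layer1} and the Cauchy--Schwarz inequality, the total variation of $\tau_t[u]$ is at most $C$. Thus $T_t$ extends to a continuous linear map from $\Hs_t$ to the holomorphic functions on $\omega_t$.

By the Cauchy--Pompeiu formula, on $\omega_t\cup(\C\setminus\overline\omega)$ the function $1_\omega v-T_tu$ is the convolution of $1_{\omega_t}\db v$ with $1/(\pi z)$. On $\omega_t$ we have $|e_t|^2\ge ce^{2\sqrt t}/t$. So \eqref{eq:v} and Young's inequality give
\begin{equation}\label{eq:approx}
\norm{v-T_tu}_{L^2(\omega_t)}\le C\sqrt t\,e^{-\sqrt t},\qquad
|T_tu(z)|\le\frac{C\sqrt t\,e^{-\sqrt t}}{d(z)}\quad(z\notin\overline\omega).
\end{equation}
The first bound extends by density to the unit ball of $\Hs_t$.

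\smallskip\noindent\textit{Step 2: if $u_t\in C_c^\infty(\Omega)$ and $q_{tA}[u_t]\le1$, then a subsequence of $T_tu_t$ converges pointwise in $\omega$ to some $p$ with $\norm p_\Hs\le1$.}
Along a subsequence, $\tau_t[u_t]$ converges weakly to a measure $\tau$ on $\partial\omega$. Let $v_t=u_t/e_t$ on $\omega\cup N$, and let $f\in C^\infty(\R^2)$. Stokes' formula on the outer side of $\Gamma_s$ gives
$$
\int f\,d\tau_t[u_t]=\int_{\Gamma_s}(1-\eta)fv_t\,d\zeta-2i\int_N\db(\eta fv_t)\,dx-2i\int_{\omega\setminus\omega_t}f\,\db v_t\,dx .
$$
By \eqref{eq:v}, the first term is bounded by $C_f|\Gamma_s\setminus\Gamma'|^{1/2}$, where $|\cdot|$ denotes length and $C_f$ is independent of $\Gamma'$. In $\omega$ we have $2|\db v_t|=|D_{tA}u_t|/|e_t|$. On $N$, by \eqref{eq:ext},
$$
2|\db(\eta fv_t)|\le|e_t|^{-1}\big(|f|\,|D_{tA}u_t|+C(1+td^2)|u_t|\big).
$$
The term containing $|u_t|$ contributes $O(t^{-1/2})$, by \eqref{eq:apriori} and because $\int_N(1+td^2)^2|e_t|^{-2}dx\le C$. By the Cauchy--Schwarz inequality, the terms containing $D_{tA}u_t$ contribute together at most $(\int_{\omega\cup N}|f|^2|e_t|^{-2}dx)^{1/2}$. By \eqref{eq:layer1} and \eqref{eq:ext}, the last integral tends to
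$$
\Big(\int_{\Gamma_h}+\frac12\int_{\Gamma_s\cup\Gamma_0}+\frac12\int_{\Gamma''}\Big)\frac{|f|^2}m\,ds\le\int_{\partial\omega}\frac{|f|^2}{\kappa m}\,ds .
$$
Letting $\Gamma'$ exhaust $\Gamma_s$, we conclude that $|\int f\,d\tau|^2\le\int_{\partial\omega}|f|^2(\kappa m)^{-1}ds$. Hence $\tau=p\,d\zeta$ with $\int_{\partial\omega}\kappa m|p|^2ds\le1$. Off $\partial\omega$, the functions $T_tu_t$ converge to the Cauchy integral of $p$, which vanishes outside $\overline\omega$ by \eqref{eq:approx}. So $p\in E^2(\omega)$, as required.

\smallskip\noindent\textit{Step 3: if $p$ is rational with poles off $\overline\omega$ and $\eps>0$, there are $u_t\in\Hs_t$ with $\limsup q_{tA}[u_t]\le\norm p_\Hs^2+\eps$ and $T_tu_t\to p$ pointwise in $\omega$.}
Take $d_0$ so small that $p$ has no poles in $N$. Let $u_t=e_t\,p\,\chi_t$ on $\omega\cup N$ and $u_t=0$ elsewhere, where
$$
\chi_t=1-\big(1-\tfrac\eta2\big)\sigma_t\ \text{ in }\omega,\qquad
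\chi_t=\tfrac\eta2\,\erfc(\sqrt{tb}\,d)\ \text{ in }N .
$$
Both expressions equal $\eta/2$ on $\partial\omega$. For fixed $t$ we have $|\nabla e_t|=O(1/d)$ and $1-\sigma_t=O(d)$ in $\omega$, while $\nabla e_t$ is bounded on $\supp\eta$. Thus $u_t$ is Lipschitz and vanishes outside $\Omega$, so $u_t\in H_0^1(\Omega)$.

Since $\chi_t$ is real, $|D_{tA}u_t|=|e_tp|\,|\nabla\chi_t|$ in $\omega$. The term of $\nabla\chi_t$ containing $\nabla\eta$ is negligible, because $|e_t|^2\sigma_t^2\le Ct^{-1/2}$. By \eqref{eq:layer2},
$$
\int_\omega|D_{tA}u_t|^2dx\to\int_{\Gamma_h\cup\Gamma_0}\kappa m|p|^2ds+2\int_{\Gamma_s}\big(1-\tfrac\eta2\big)^2m|p|^2ds .
$$
On $N$, the bound $\erfc(s)\le e^{-s^2}$ and \eqref{eq:ext} give
$$
|D_{tA}u_t|=|e_t|\,e^{-tbd^2}\big(\eta\,|p|\,\rho_t(\xi)+O(1+td^2)\big).
$$
Hence $\int_N|D_{tA}u_t|^2dx\to\frac12\int_{\Gamma_s}\eta^2m|p|^2ds$. Adding the two limits, we obtain
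$$
q_{tA}[u_t]\to\norm p_\Hs^2+\int_{\Gamma_s}(1-\eta)^2m|p|^2\,ds .
$$
The last term is less than $\eps$ if $\Gamma'$ is large enough. Finally, $p\chi_t\to p$ locally uniformly in $\omega$. By \eqref{eq:approx}, the holomorphic functions $T_tu_t$ converge to $p$ in $L^2_{loc}(\omega)$, and hence pointwise.

\smallskip\noindent\textit{Step 4: comparison of singular values.}
Let $U=\{g>S/4\}$, $Y=\{g\ge S/2\}$ and $\mu_t=|e_t|^21_Y\,dx$. Let $T$ be the restriction map from $\Hs$ to the holomorphic functions on $U$. We use the notation of Lemma~\ref{lem:sing}.

Rational functions are dense in $\Hs$. So Steps~2 and~3 show that $\norm{L\circ T_t}\to\norm{L\circ T}$ for every finite linear combination $L$ of point evaluations in $U$. By polarization, the kernels of the $T_t$ converge pointwise to the kernel of $T$. They are uniformly bounded by Step~1, so the convergence is locally uniform. Lemma~\ref{lem:sing} gives
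\begin{equation}\label{eq:sk}
s_k(T_t,\mu_t)\sim s_k(T,\mu_t).
\end{equation}
The number $\Lambda_k(t)^{-1/2}$ is the $k$-th singular value of the embedding $\Hs_t\to L^2(\Omega)$. If $q_{tA}[u]\le1$, then $\int_{\Omega\setminus Y}|u|^2\le Ce^{tS}$ by \eqref{eq:lower-form}. With \eqref{eq:approx} and $|e_t|\le Ce^{tS}$, we get $\norm{u-1_Ye_tT_tu}_2\le C\sqrt t\,e^{tS-\sqrt t}$. Therefore
$$
\Lambda_k(t)^{-1/2}=s_k(T_t,\mu_t)+O\big(\sqrt t\,e^{tS-\sqrt t}\big).
$$
With our choice of $M$, the quotient \eqref{eq:effective} is $\int_{\partial\omega}\kappa m_t|p|^2ds\big/\int_\omega|e_tp|^2dx$. Since $m_t\to m$ and $\int_{\omega\setminus Y}|e_tp|^2dx\le Ce^{tS}\norm p_\Hs^2$, we also have
\begin{equation}\label{eq:nu}
(1+o(1))\,\nu_k(t)^{-1/2}=s_k(T,\mu_t)+O(e^{tS/2}).
\end{equation}
By Theorem~\ref{thm:upper}, $\Lambda_k(t)^{-1/2}\ge ct^{-(k+1)/2}e^{tS}$. Both error terms are thus negligible, and \eqref{eq:sk} completes the proof.
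\end{proof}

\subsection{The Case of a Non-Degenerate Maximum}
Suppose now that $g$ attains its maximum at a single point $x_0$, that $H:=-\mathrm{Hess}\,g(x_0)$ is positive definite, and that the component $\omega_0$ of $\omega$ containing $x_0$ is simply connected. Let $\phi$ map $\omega_0$ conformally onto the unit disc, with $\phi(x_0)=0$. We write $r_0=|\phi'(x_0)|^{-1}$ for the conformal radius and $\varpi$ for the harmonic measure of $\omega_0$ at $x_0$, and we put
$$
\theta:=\varpi(\Gamma_s\cup\Gamma_0),\qquad
C_k:=\frac{2r_0\sqrt{\det H}}{(k-1)!}\Big(\frac{2r_0^2\det H}{B(x_0)}\Big)^{k-1}.
$$

\begin{corollary}\label{cor:explicit}
Under these assumptions and {\rm(R)}, for every $k\ge1$,
\begin{equation}\label{eq:explicit}
\Lambda_k(t)\sim C_k\,t^k\exp\Big(\int_{\partial\omega_0}\log(\kappa\rho_t)\,d\varpi\Big)\,e^{-2tS}.
\end{equation}
In particular $\Lambda_k(t)=t^{k+1-\theta/2+o(1)}e^{-2tS}$, and
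\begin{equation}\label{eq:constant}
\frac{\Lambda_k(t)\,e^{2tS}}{t^{k+1-\theta/2}}\to
C_k\exp\Big(\int_{\Gamma_h}\log(2a)\,d\varpi+\int_{\Gamma_s\cup\Gamma_0}\log\big(\kappa\sqrt{|B|/\pi}\big)\,d\varpi\Big).
\end{equation}
The limit is positive if and only if $\log a$ is $\varpi$-integrable on $\Gamma_h$.
\end{corollary}
\begin{proof}
Problem \eqref{eq:effective} is a direct sum over the components of $\omega$. On the other components the quotient is at least $ce^{-2tS'}$ for some $S'<S$, so they may be discarded.

On $\omega_0$ take $M=e^{-\tilde\ell_t}$, where $\tilde\ell_t$ is the bounded harmonic extension of $\log(\kappa\rho_t)$. The numerator in \eqref{eq:effective} becomes $\int_{\partial\omega_0}|p|^2ds$. Let $T$ be the restriction map on $E^2(\omega_0)$ with this norm, and let $\mu_t=e^{2tg-\tilde\ell_t}dx$ on $Y=\omega_0\cap\{g\ge S/2\}$. As in \eqref{eq:nu}, $\nu_k(t)^{-1}\sim s_k(T,\mu_t)^2$. We evaluate the two factors in \eqref{eq:wedge}.

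On $Y$ we have $g\le S-c|x-x_0|^2$ and $|\tilde\ell_t(x)-\tilde\ell_t(x_0)|\le C|x-x_0|\log t$. Rescaling $x-x_0$ by $t^{-1/2}$ shows that $P_k(\mu_t)$ converges weakly to the point mass at $\mathbf z_0=(x_0,\dots,x_0)$, and that
$$
Z_k(\mu_t)\sim e^{k(2tS-\tilde\ell_t(x_0))}\,t^{-k(k+1)/2}\,Z_k(e^{-x\cdot Hx}dx).
$$
The last factor is the product of the squared norms of the first $k$ monic orthogonal polynomials $p_j(z)$ of the Gaussian weight. This weight has mass $\pi/\sqrt{\det H}$; let $\mathbb E$ be the corresponding mean. The functions $G_s(z)=e^{sz}/\mathbb E e^{sz}$ satisfy $\mathbb E(G_s\overline{G_{s'}})=\exp(s\overline{s'}\,\mathbb E|z|^2)$. It follows that $G_s=\sum_jp_js^j/j!$ and
$$
\mathbb E|p_j|^2=j!\,(\mathbb E|z|^2)^j,\qquad
\mathbb E|z|^2=\frac{\operatorname{tr}H}{2\det H}=\frac{B(x_0)}{2\det H}.
$$

The operator norm in \eqref{eq:wedge} tends to $K^{(k)}(\mathbf z_0,\mathbf z_0)$, the Gram determinant of the first $k$ Taylor coefficients at $x_0$. These functionals are triangular in the orthonormal basis $(2\pi)^{-1/2}\phi^j\sqrt{\phi'}$, so the determinant equals $\prod_{j=0}^{k-1}(2\pi r_0^{2j+1})^{-1}$. Dividing \eqref{eq:wedge} by the same formula for $k-1$, we arrive at
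$$
\frac1{\nu_k(t)}\sim\frac{e^{2tS-\tilde\ell_t(x_0)}}{2\pi r_0^{2k-1}\,t^k}\,
\frac{\pi\,(k-1)!}{\sqrt{\det H}}\Big(\frac{B(x_0)}{2\det H}\Big)^{k-1}.
$$
By Theorem~\ref{thm:asymp}, this is \eqref{eq:explicit}.

The function $\log\rho_t/\log t$ tends boundedly to $1$ on $\Gamma_h$ and to $1/2$ elsewhere, which gives the exponent. On $\Gamma_h$ the function $\log(\rho_t/t)$ decreases to $\log(2a)$, and monotone convergence gives \eqref{eq:constant}.
\end{proof}

\begin{rem}
Let $B>0$ and let $\Omega$ be simply connected. Then $g=-\Psi_0$, $\partial\omega=\Gamma_h=\partial\Omega$ and $\theta=0$. The limit \eqref{eq:constant} equals twice the quotient of
$$
2\pi r_0^{2k-1}\exp\int\log a\,d\varpi
\qquad\text{and}\qquad\int|p_{k-1}|^2e^{-x\cdot Hx}dx .
$$
The first number is the minimum of $\int_{\partial\Omega}a|p|^2ds$ over $p=(z-z_0)^{k-1}+O((z-z_0)^k)$. So the limit is the constant $C_{\sup}(k)$ of \cite{blrs}, as conjectured there. That paper assumes only $\partial\Omega\in C^2$, and this suffices here too. Indeed, when $a\ge c$ on $\partial\omega$, Lemma~\ref{lem:g} is immediate and the functions $\log(\rho_t/t)$ are bounded and equicontinuous, so the proof uses only $g\in C^1(\overline\Omega)$.
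\end{rem}

\begin{rem}
For the field of Remark~\ref{rem:radial} we have $\theta=1$, and
$$
\Lambda_1(t)\sim\sqrt{2/\pi}\;\beta^4\,t^{3/2}\,e^{-t\beta^4/2}.
$$
Every $\theta\in(0,1)$ occurs as well. Use polar coordinates $(r,\varphi)$, and let $I$ be an open arc of the unit circle of length $2\pi(1-\theta)$. Let $\Omega=\{r<1+\varrho(\varphi)\}$, where $\varrho\ge0$ is smooth and vanishes exactly on $\overline I$. Choose a smooth $a_0\ge0$ which is positive exactly on $I$, with $\log a_0\in L^1(I)$. Choose also a cut-off $\chi\ge0$ supported near $1$, with $\chi(1)=1$. Put
$$
g_0=(1-r^2)^2+\eps\,a_0(\varphi)\chi(r)(1-r),\qquad B=-\Delta g_0=8-16r^2+O(\eps).
$$
For small $\eps>0$ we have $B<0$ for $r\ge1$, so $g=g_01_{\{r<1\}}$ by the maximum principle. Corollary~\ref{cor:explicit} applies with $\omega=\B(0,1)$, $x_0=0$ and $\Gamma_h=I$. It shows that $\Lambda_k(t)$ is asymptotic to a positive multiple of $t^{k+1-\theta/2}e^{-2t}$.
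\end{rem}

\appendix
\section{Appendix}
Let $\omega$ be a bounded open set of class $C^1$. The Hardy--Smirnov space $E^2(\omega)$ is the closure in $L^2(\partial\omega)$ of the rational functions with poles off $\overline\omega$. Its elements are identified with their Cauchy integrals in $\omega$. We have used the following classical facts; see \cite[Chapter~10]{du}, and note that $C^1$ domains are Smirnov domains.
\begin{itemize}
\item A function in $L^2(\partial\omega)$ belongs to $E^2(\omega)$ if and only if its Cauchy integral vanishes outside $\overline\omega$.
\item $E^2(\omega)$ is stable under multiplication by bounded holomorphic functions.
\item If $\phi$ maps $\omega$ conformally onto the unit disc, the functions $(2\pi)^{-1/2}\phi^j\sqrt{\phi'}$, $j\ge0$, form an orthonormal basis.
\end{itemize}
The embedding $E^2(\omega)\to L^2(\omega)$ is compact, because the kernel $\int_\omega|x-\xi|^{-1}|x-\xi'|^{-1}dx$ has only a logarithmic singularity on $\partial\omega\times\partial\omega$.

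Finally we prove the lemma on singular values. Let $U\subset\C$ be open and $Y\subset U$ compact. Let $T$ be a continuous linear map from a separable Hilbert space to the holomorphic functions on $U$. Its kernel is $K(z,w)=\sum_nTf_n(z)\overline{Tf_n(w)}$, where $(f_n)$ is any orthonormal basis. For a finite positive measure $\mu$ on $Y$ with infinite support, let $s_1(T,\mu)\ge s_2(T,\mu)\ge\dots$ be the singular values of $T$ as a map into $L^2(\mu)$. With $V(\mathbf z)=\prod_{i<j\le k}(z_j-z_i)$, put
$$
Z_k(\mu)=\frac1{k!}\int|V|^2d\mu^{\otimes k},\qquad
P_k(\mu)=\frac{|V|^2\mu^{\otimes k}}{k!\,Z_k(\mu)},\qquad
K^{(k)}(\mathbf z,\mathbf w)=\frac{\det[K(z_i,w_j)]}{V(\mathbf z)\overline{V(\mathbf w)}}.
$$

\begin{lemma}\label{lem:sing}
The kernel $K^{(k)}$ extends continuously to $Y^k\times Y^k$, and
\begin{equation}\label{eq:wedge}
\prod_{j=1}^ks_j(T,\mu)^2=Z_k(\mu)\,\norm{K^{(k)}}_{L^2(P_k(\mu))\to L^2(P_k(\mu))}.
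\end{equation}
Suppose that the range of $T$ contains the polynomials, and that $T_t$ are maps of the same kind whose kernels $K_t$ converge to $K$ locally uniformly. Then $s_k(T_t,\mu)/s_k(T,\mu)\to1$ for each $k$, uniformly in $\mu$.
\end{lemma}
\begin{proof}
The left side of \eqref{eq:wedge} is the norm of the $k$-th exterior power of $TT^*$. This is the norm of the operator on $L^2(\mu^{\otimes k})$ with kernel $\frac1{k!}\det[K(z_i,w_j)]$. Dividing functions by $V$ gives \eqref{eq:wedge}.

Fix a cycle in $U\setminus Y$ which winds once around $Y$ and is homologous to zero in $U$. Consider the divided differences
$$
L_i^{\mathbf z}(f)=\frac1{2\pi i}\oint\frac{Tf(\zeta)\,d\zeta}{(\zeta-z_1)\cdots(\zeta-z_i)},\qquad i=1,\dots,k .
$$
Row and column operations show that $K^{(k)}(\mathbf z,\mathbf w)=\det[\langle L_i^{\mathbf z},L_j^{\mathbf w}\rangle]$. Hence $K^{(k)}$ is continuous, and $K_t^{(k)}\to K^{(k)}$ uniformly on $Y^k\times Y^k$. The norms of these two kernels on $L^2(P)$ thus differ by $o(1)$, uniformly over all probability measures $P$ on $Y^k$.

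It remains to bound the norm of $K^{(k)}$ from below, uniformly in $P$. As the range of $T$ contains the polynomials, $L_1^{\mathbf z},\dots,L_k^{\mathbf z}$ are linearly independent. So $K^{(k)}(\mathbf z,\mathbf z)>0$ on $Y^k$. By compactness, $Y^k$ can be divided into Borel sets $E_1,\dots,E_n$ such that $\re K^{(k)}\ge c>0$ on each $E_l\times E_l$. One of them has $P(E_l)\ge1/n$, and testing with its indicator function shows that the norm is at least $c/n$.

By \eqref{eq:wedge}, the ratio of the products of the first $k$ singular values tends to $1$ uniformly in $\mu$. Comparing $k$ with $k-1$ finishes the proof.
\end{proof}

\end{document}
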